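\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\cO}{\mathcal O}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Secant flips of abelian surfaces and the anticanonical Prym fibration}
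\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a complex abelian surface whose N\'eron--Severi group is generated by an ample line bundle $L$, and assume that $d:=(L^2)/2\geq 5$. By Reider's theorem \cite{Re}, $L$ embeds $X$ into $\PP^{d-1}$. Let $Y$ be the blow-up of $\PP^{d-1}$ along $X$, with hyperplane class $H$ and exceptional divisor $E$. Then
\[
-K_Y=dH-(d-4)E .
\]
A section of $mH-nE$ is a form of degree $m$ with multiplicity at least $n$ along $X$. Thus the birational geometry of $Y$ governs the symbolic powers of the ideal of $X$.

For a curve in place of $X$, this geometry was determined by Thaddeus \cite{Th}. One flips the secant varieties one after another, all the models are smooth, and the last one maps to a moduli space of vector bundles. The problem of constructing such a sequence for varieties of higher dimension was taken up by Vermeire \cite{Ve1}, \cite{Ve2}, who obtained the first flip. For $K3$ and abelian surfaces, Arcara and Bertram \cite{AB} embedded the projective space into a moduli space of Bridgeland stable objects, and proposed its proper transforms under wall crossing as the analogues of Thaddeus' spaces. Their construction covers the range $(\omega^2)>(L^2)/36$ of the stability parameter, where only objects of rank one destabilize.

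Martinez \cite{Ma} constructed flips for Veronese surfaces and related them to the fixed locus of the derived dual. For $K3$ surfaces, Flapan, Macr\`i, O'Grady and Sacc\`a \cite{FMOS1} followed this fixed locus through the walls, and Aravena \cite{Ar} used the resulting flips to reach Fano or weak Fano varieties. For abelian surfaces and arbitrary $d$, to our knowledge, neither the end of the sequence nor the effective cone of $Y$ has been determined.

In this paper, we shall solve the problem for $(X,L)$ as above. The steps of the sequence are indexed by the factorizations
\[
d-4k=rs,\qquad k\geq 0,\quad r,s>0,\quad r\text{ odd}.
\]
Every model is smooth and every flip is standard. The steps with $r=1$ and $k\geq2$ flip the secant varieties, and those with $r\geq 3$ come from sheaves of rank $r$ (Theorem~\ref{thm:flips}). Unlike the cases of curves and $K3$ surfaces, no weak Fano model of $Y$ appears. On the last model the anticanonical system is base point free, and it defines a fibration by abelian varieties of dimension
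\[
\frac{d-1}{2}\quad(d\text{ odd}),\qquad
\frac d2-1\quad(d\equiv 2\bmod 4),\qquad
\frac d2-2\quad(d\equiv 0\bmod 4).
\]
These are subvarieties of codimension two in Prym varieties (Theorem~\ref{thm:fibration}).

It follows that $Y$ is a Mori dream space whose effective cone is spanned by $E$ and $-K_Y$ (Theorem~\ref{thm:cones}). In classical terms, the symbolic Rees algebra of $X$ is finitely generated, and a hypersurface of degree $m$ with multiplicity $n$ along $X$ satisfies the sharp inequality
\[
m\geq \frac{d}{d-4}\,n .
\]
We also prove that $I_X^n(m)$ has no higher cohomology if $d\geq 13$ and $m\geq 2n-1$ (Theorem~\ref{thm:vanishing}). For a surface in $\PP^{d-1}$ cut out by quadrics, the general theorem of Bertram, Ein and Lazarsfeld \cite{BEL} requires $m\geq 2n+d-7$.

The paper is arranged as follows.

In \S\,\ref{sect:stability}, we list the walls on a ray of stability conditions and introduce the involution given by the derived dual. Its use for secant flips is taken from \cite{Ma} and \cite{FMOS1}.

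In \S\,\ref{sect:fixed}, we follow one component of the fixed locus across all the walls. As in \cite{FMOS2}, components are distinguished by the action on a linearized line bundle.

In \S\,\ref{sect:last}, we study the last chamber. By results of Minamide, Yanagida and Yoshioka \cite{MYY1}, \cite{MYY2}, a Fourier--Mukai transform turns it into a large volume limit on another abelian surface. There the duality becomes the involution which defines Prym varieties.

The applications are collected in \S\,\ref{sect:appl}. The appendix contains the proof that each wall crossing is a Mukai flop.

\section{Stability conditions and the duality}\label{sect:stability}

\subsection{Preliminaries}

We keep the assumptions on $(X,L)$ and set $\widehat X:=\Pic^0(X)$. The space of lines in a vector space $V$ is denoted by $\PP(V)$. Projective bundles are only assumed to be \'etale locally trivial. Duals and tensor products of complexes are derived.

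Put $\beta:=L/2$, and let $\varrho$ be the class of a point. For $F\in{\bf D}(X)$, we write $v(F)=(r,c,s)$ if
\[
\ch(F)=e^\beta\Bigl(r+\frac c2L+\frac s4\varrho\Bigr).
\]
The vectors which occur are the triples of integers with $c\equiv r\bmod 2$ and $s\equiv rd\bmod 4$. The Mukai pairing $\langle v(F),v(F')\rangle=-\chi(F,F')$ is
\[
\langle(r,c,s),(r',c',s')\rangle=\frac{dcc'}2-\frac{rs'+r's}4 .
\]
For example, $v(\cO_X[1])=(-1,1,-d)$, and $v(L\otimes I_Z)=(1,1,d-4k)$ for a subscheme $Z$ of length $k$. For $u=(r,c,s)$, we put $u^*:=(-r,c,-s)$.

For $t>0$, let $\sigma_t$ be Bridgeland's stability condition \cite{Br} attached to $(\beta,\omega)$, where $\omega\in\mathbb R_{>0}L$ and $2(\omega^2)=t$. Its heart $\mathfrak A$ is independent of $t$. After rescaling the real and imaginary parts, its central charge is
\[
Z_t(r,c,s)=rt-s+\sqrt{-1}\,c .
\]

\begin{fct}\label{fct:moduli}
Let $u=(r,c,s)$ with $c>0$.
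\begin{enumerate}
\item If there is a $\sigma_t$-stable object with vector $u$, then $\langle u^2\rangle\geq0$ \cite[\S\,15]{Br}.
\item Assume that $u$ is primitive, that $\langle u^2\rangle\geq 0$, and that all $\sigma_t$-semi-stable objects with vector $u$ are stable. Then their moduli space is a non-empty smooth connected projective variety of dimension $\langle u^2\rangle+2$. Serre duality gives a symplectic form on it, and there is a twisted universal family \cite{Mu2}, \cite{Y1}, \cite{MYY2}.
\item If $r\geq0$ and $t\gg0$, then the $\sigma_t$-semi-stable objects of $\mathfrak A$ with vector $u$ are the $\beta$-twisted Gieseker semi-stable sheaves \cite{Br}, \cite{MYY1}.
\end{enumerate}
\end{fct}

An object of $\mathfrak A$ with $c=1$ is semi-stable if and only if it has no non-zero subobject with $c=0$, and then it is stable. Hence for $c=1$ the moduli space does not depend on $t$, and we denote it by $M(u)$. In particular, $M(1,1,d-4k)$ is the space $\Hilb^k(X)\times\widehat X$ of sheaves $L\otimes I_Z\otimes\xi$.

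\subsection{The walls}

We shall study the primitive vector
\[
v:=v(L)+v(\cO_X[1])=(0,2,0),\qquad \langle v^2\rangle=2d .
\]
Its phase is $1/2$ for all $t$. So $F\in\mathfrak A$ with $v(F)=v$ is $\sigma_t$-stable if and only if $rt-s>0$ for the vectors $(r,c,s)$ of all non-zero proper subobjects. In particular, the set of $t$ for which $F$ is stable is an interval.

\begin{defn}
For $u=(r,1,s)$ with $r>0$, $s\geq0$ and $rs\leq d$, we define integers
\[
k:=\frac{d-rs}4,\qquad p:=k+\frac{(r-1)s}2,\qquad q:=p+s .
\]
Let $W$ be the finite set of such $u$ with $s>0$. Let $t_0>t_1>\dots>t_l$ be the values of $s/r$ on $W$, and $W_i\subset W$ the subset where $s/r=t_i$. We set $t_{-1}:=\infty$ and $t_{l+1}:=0$.
\end{defn}

Thus $W$ is the set of factorizations in the introduction. We have
\begin{equation}\label{eq:pairing}
\langle u^2\rangle=2k,\qquad \langle u,u^*\rangle=p+q=d-2k\geq3 .
\end{equation}

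\begin{lem}\label{lem:walls}
\begin{enumerate}
\item $W_0=\{(1,1,d)\}$ and $W_1=\{(1,1,d-4)\}$, with $p=0$ and $p=1$ respectively. All other elements of $W$ have $p\geq2$.
\item If $F$ is properly $\sigma_t$-semi-stable with $v(F)=v$, then $t=t_i$ for some $0\leq i\leq l$. Moreover $F$ has exactly two stable factors, with vectors $u$ and $u^*$ for some $u\in W_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $r=1$, then $p=k$. If $r\geq3$, then $s/r\leq d/9<d-4$, and $p\leq 1$ would force $(r,s,k)=(3,1,0)$, that is, $d=3$.

(2) Each stable factor has $c\geq1$ and $s=rt$. So there are two factors, both with $c=1$, and their ranks are odd. The one of positive rank has $s>0$, and $rs\leq d$ by Fact~\ref{fct:moduli}~(1).
\end{proof}

Let $M_i$ be the moduli space for $v$ in the chamber $t_{i+1}<t<t_i$. It has dimension $2d+2$. Take $u\in W_i$, $A\in M(u)$ and $B\in M(u^*)$. These are non-isomorphic $\sigma_{t_i}$-stable objects of the same phase. Hence $\Ext^1(B,A)$ and its dual $\Ext^1(A,B)$ have dimension $p+q$. Let $Z_u^+$ and $Z_u^-$ be the projective bundles over $M(u)\times M(u^*)$ with fibers $\PP(\Ext^1(B,A))$ and $\PP(\Ext^1(A,B))$. The next proposition is proved in \S\,\ref{sect:appendix}.

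\begin{prop}\label{prop:flop}
For $u\in W_i$, the bundles $Z_u^+$ (resp.\ $Z_u^-$) are disjoint closed submanifolds of $M_{i-1}$ (resp.\ $M_i$) of codimension $p+q-1\geq2$. Their complements parametrize the same objects. This identification extends to an isomorphism of the blow-ups along $\bigcup_u Z_u^+$ and $\bigcup_u Z_u^-$. The exceptional divisor $\widetilde E_u$ is the incidence variety of the dual bundles $Z_u^\pm$.
\end{prop}

We write $g_+:\widetilde M\to M_{i-1}$ and $g_-:\widetilde M\to M_i$ for the common blow-up, and $\ell_u^\pm$ for a line in a fiber of $Z^\pm_u$. If $D_+$ is a $\mathbb Q$-line bundle on $M_{i-1}$ with transform $D_-$ on $M_i$, then
\begin{equation}\label{eq:transform}
g_-^*D_-=g_+^*D_++\sum_{u\in W_i}(D_+\cdot\ell_u^+)\widetilde E_u ,
\end{equation}
as one sees by intersecting with lines in the fibers of $g_-$.

A morphism from a smooth projective curve $T$ to $M_i$ is induced by a family $\mathcal F$ on $X\times T$, by Tsen's theorem. There are determinant $\mathbb Q$-line bundles $\rho$ and $\alpha$ on each $M_i$ such that
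\[
(\rho\cdot T)=r,\quad(\alpha\cdot T)=-s,\qquad\text{where } v({\bf R}p_{X*}\mathcal F)=(r,c,s).
\]
They are compatible with the identifications of Proposition~\ref{prop:flop}. By the positivity lemma of Bayer and Macr\`i \cite[Lem.~3.3, Thm.~4.1]{BM},
\begin{equation}\label{eq:nef}
\alpha+t\rho\ \text{ is nef on } M_i\ \text{ for } t_{i+1}\leq t\leq t_i\qquad(0\leq i\leq l).
\end{equation}
The family over $\ell^+_u$ is an extension of $B\boxtimes\cO$ by $A\boxtimes\cO(1)$, so its direct image has vector $v+u$. In the same way we get $v+u^*$ for $\ell_u^-$. Therefore
\begin{equation}\label{eq:degrees}
(\rho\cdot\ell_u^\pm)=\pm r,\qquad(\alpha\cdot\ell_u^\pm)=\mp s .
\end{equation}

\subsection{The duality}

We set $\DD(F):=F^\vee\otimes L[1]$. Then $\DD^2\cong\mathrm{id}$ and $v(\DD F)=v(F)^*$.

\begin{lem}[cf.\ \cite{Ma}]
$\DD$ sends $\sigma_t$-stable objects of phase $\phi$ to $\sigma_t$-stable objects of phase $1-\phi$.
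\end{lem}

\begin{proof}
Let $\mathcal P$ be the slicing of $\sigma_t$. Since $Z_t(\DD F)=-\overline{Z_t(F)}$, the categories $\DD(\mathcal P(1-\phi))$ form a stability condition with central charge $Z_t$. Since $\DD(\cO_x)=\cO_x[-1]$, all skyscraper sheaves are stable of phase $1$ for it. These two properties characterize $\sigma_t$ \cite[\S\,10, \S\,15]{Br}.
\end{proof}

Thus $\DD$ induces an involution $\iota$ of each $M_i$. We denote its fixed locus by $M_i^\iota$.

\begin{lem}\label{lem:sign}
\begin{enumerate}
\item $M_i$ has a symplectic form which is anti-invariant under $\iota$. In particular, $M_i^\iota$ is smooth of pure dimension $d+1$.
\item There are $\iota$-linearized line bundles $R$ of class $\rho$ on the $M_i$, compatible with wall crossing, such that $\iota$ acts trivially on $R$ over $M_{-1}^\iota$.
\end{enumerate}
\end{lem}

\begin{proof}
The $M_i$ are equivariantly isomorphic in codimension one, so it is enough to treat $M_{-1}$. By Fact~\ref{fct:moduli}~(3), it parametrizes sheaves on curves. The morphism $M_{-1}\to\Div(X)$ to the scheme of effective divisors, given by the Fitting support, is $\iota$-invariant. We take for $R$ the pull-back of $\cO(\mathcal C)|_{\{0\}\times\Div(X)}$, where $\mathcal C$ is the universal divisor. Its degree on a curve $T$ is $\deg\mathcal F|_{\{0\}\times T}$, which is the rank of ${\bf R}p_{X*}\mathcal F$. This proves (2).

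For a smooth $C\in|L|$, the sheaf $L|_C$ is a fixed point. Its tangent space is an extension of $H^0(\cO_C(C))$ by $H^1(\cO_C)$, and $\iota$ acts on these by $1$ and $-1$ respectively. The subspace $H^1(\cO_C)$ is Lagrangian for Mukai's form $\Omega$. Hence $\Omega-\iota^*\Omega$ is non-degenerate at this point. Since the canonical bundle is trivial, it is non-degenerate everywhere.
\end{proof}

We denote by $\varepsilon:M_i^\iota\to\{\pm1\}$ the action of $\iota$ on the fibers of $R$. It is locally constant.

\section{The wall crossing behavior of the fixed locus}\label{sect:fixed}

\subsection{Self-dual extensions}

\begin{lem}\label{lem:eigen}
Let $u=(r,1,s)$ with $r>0$ and $s\geq0$. Let $A\in M(u)$ satisfy $\Hom(A,\DD A)=\Hom(\DD A,A)=0$, and put $V:=\Ext^1(\DD A,A)$. Assume that all non-split extensions of $\DD A$ by $A$ belong to $M_j$ for some $j$.
\begin{enumerate}
\item The morphism $\PP(V)\to M_j$ is equivariant for a linear involution of $V$ whose eigenspaces $V_p$ and $V_q$ have dimensions $p$ and $q$.
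\item If $p>0$, then $\varepsilon$ takes opposite values on $\PP(V_p)$ and $\PP(V_q)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $V=H^0(X,A\otimes A\otimes L^{-1})$, and the other cohomology groups of this complex vanish. Dualizing an extension transposes its class. Up to an overall sign, this is the exchange of the two factors $A$. The difference of the Chern characters of the symmetric and exterior squares of $A$ is $\psi^2\ch(A)$, where $\psi^2$ multiplies $H^{2a}(X)$ by $2^a$. So the trace of the exchange on $V$ is
\[
\int_X\psi^2(\ch A)e^{-L}=\int_X\psi^2(\ch(A)e^{-\beta})=s .
\]
Since $\dim V=p+q$ and $q-p=s$, we get (1).

By the computation of \eqref{eq:degrees}, $R$ pulls back to $\cO_{\PP(V)}(r)$. Since $r$ is odd, any linearization of this bundle has opposite signs on the two fixed components.
\end{proof}

Let $u\in W_i$. The involution $\iota$ preserves $Z_u^\pm$ and acts on the base by $(A,B)\mapsto(\DD B,\DD A)$. So the fixed points lie over the locus $\{(A,\DD A)\}\cong M(u)$. By Lemma~\ref{lem:eigen}, the fixed locus of $Z_u^+$ is the disjoint union of a $\PP^{p-1}$-bundle $Z_{u,p}$ and a $\PP^{q-1}$-bundle $Z_{u,q}$ over $M(u)$. Since $\iota$ preserves the incidence variety, it acts on the fiber $\PP(V^\vee)$ of $Z_u^-$ by the dual involution.

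\begin{lem}\label{lem:normal}
The normal bundle of $Z_{u,p}$ (resp.\ $Z_{u,q}$) in $M_{i-1}^\iota$ restricts on a fiber to $\cO(-1)^{\oplus q}$ (resp.\ $\cO(-1)^{\oplus p}$).
\end{lem}

\begin{proof}
The restriction of the form of Lemma~\ref{lem:sign} to $Z_u^+$ is pulled back from the base. Hence the form gives a surjection from the normal bundle of $Z_u^+$ to the relative cotangent bundle. The ranks are equal, so this is an isomorphism, and it anticommutes with $\iota$. Along $\PP(V_p)$, the anti-invariant part of the cotangent bundle of $\PP(V)$ is $V_q^\vee\otimes\cO(-1)$. This is therefore the invariant part of the normal bundle of $Z_u^+$. The other case is symmetric.
\end{proof}

\subsection{The secant flips}

On the first wall we have $p=0$. So $M_0^\iota$ contains the $\PP^{d-1}$-bundle $N_0\to\widehat X$ of non-split extensions
\[
0\to\xi^{-1}[1]\to F\to L\otimes\xi\to0,\qquad\xi\in\widehat X .
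\]
It has dimension $d+1$, so it is a component. Its fiber over $0$ is $\PP(H^0(L)^\vee)=\PP^{d-1}$. We write $F_\varphi$ for the object attached to $\varphi\in H^0(L)^\vee=\Ext^2(L,\cO_X)$.

On the other walls $p\geq1$, and by \eqref{eq:pairing} the fixed loci of $Z_u^\pm$ have dimension at most $2k+2+q-1\leq d$. Hence for $i\geq1$, the components of $M_{i-1}^\iota$ and of $M_i^\iota$ correspond birationally, and $\varepsilon$ is preserved. Let $N_i\subset M_i^\iota$ be the component which corresponds to $N_0$. The components of $M_0^\iota$ other than $N_0$ are unaffected by the first wall. So Lemma~\ref{lem:sign}~(2) gives
\begin{equation}\label{eq:sign}
\varepsilon=1\quad\text{on }M_i^\iota\setminus N_i\qquad(0\leq i\leq l).
\end{equation}
Since $N_i$ is smooth, $N_0\to\widehat X$ induces a morphism $a:N_i\to\widehat X$.

\begin{defn}
We set $P_i:=a^{-1}(0)\subset N_i$.
\end{defn}

For $x\in X$, let $T_x$ be the translation and $\phi_L(x):=T_x^*L\otimes L^{-1}$. The autoequivalences
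\begin{equation}\label{eq:action}
F\mapsto T_{2x}^*F\otimes\phi_L(x)^{-1}
\end{equation}
preserve $\sigma_t$ and commute with $\DD$. They act on $N_i$, and cover the transitive action of $X$ on $\widehat X$ through $\phi_L$. Hence $a$ is smooth, and so is its restriction to any invariant submanifold. In particular $P_i$ is smooth, and blowing up an invariant submanifold commutes with taking the fiber over $0$.

We say that a birational map of smooth varieties is \emph{standard of type $(p,q)$ over $B$} if it replaces a $\PP^{p-1}$-bundle $Z\to B$ by a $\PP^{q-1}$-bundle $Z'\to B$, through a common blow-up with exceptional divisor $Z\times_BZ'$.

\begin{prop}\label{prop:cross}
For $0\leq i\leq l$, the variety $P_i$ is connected and $K_{P_i}\equiv-\alpha|_{P_i}$. For $i\geq1$, the map $P_{i-1}\dashrightarrow P_i$ consists of disjoint modifications indexed by $u\in W_i$. The one for $u$ is standard of type $(p,q)$ over a fiber $B_u$ of a smooth surjective morphism $M(u)\to\widehat X$.
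\end{prop}

\begin{proof}
On $P_0=\PP^{d-1}$ we have $\alpha=dH$ by \eqref{eq:degrees}. Assume the claim for $P_{i-1}$, and let $u\in W_i$.

Suppose that $Z_{u,q}\subset N_{i-1}$. Since $q\geq2$, a fiber of $Z_{u,q}$ contains a line $\ell$, and by \eqref{eq:action} we may take $\ell\subset P_{i-1}$. Lemma~\ref{lem:normal} gives $(K_{P_{i-1}}\cdot\ell)=p-q=-s$. On the other hand, the induction hypothesis and \eqref{eq:degrees} give $(K_{P_{i-1}}\cdot\ell)=s$. This contradicts $s>0$.

Hence $Z_{u,q}$ is disjoint from $N_{i-1}$, and $\varepsilon=1$ on it by \eqref{eq:sign}. By Lemma~\ref{lem:eigen}~(2), $\varepsilon=-1$ on $Z_{u,p}$. Using \eqref{eq:sign} again, we conclude that
\[
N_{i-1}\cap Z_u^+=Z_{u,p}.
\]
This is an equality of schemes, because the fixed scheme of $Z_u^+$ is smooth.

The proper transform $\widetilde N\subset\widetilde M$ of $N_{i-1}$ is therefore its blow-up along $\bigcup_uZ_{u,p}$. It is also the blow-up of $N_i$ along the smooth subvariety $N_i\cap\bigcup_uZ_u^-$. Over $\PP(V_p)$, the fixed locus of the incidence variety is the disjoint union of $\PP(V_p)\times\PP(V_q^\vee)$ and a $\PP^{p-2}$-bundle. The exceptional divisor of $\widetilde N$ is a $\PP^{q-1}$-bundle over $Z_{u,p}$ and $q>p$, so it is given by the first of these. Thus $N_{i-1}\dashrightarrow N_i$ is standard of type $(p,q)$ over $M(u)$. On the centers, $a$ factors through $M(u)$. Taking fibers over $0$, we get the description of $P_{i-1}\dashrightarrow P_i$.

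Let $E_u$ be the restriction of $\widetilde E_u$ to the common blow-up of $P_{i-1}$ and $P_i$. The two centers have codimensions $q$ and $p$, so
\[
g_-^*K_{P_i}=g_+^*K_{P_{i-1}}+\sum_u(q-p)E_u .
\]
By \eqref{eq:transform} and \eqref{eq:degrees}, $g_-^*\alpha=g_+^*\alpha-\sum_usE_u$. Since $q-p=s$, we get $K_{P_i}\equiv-\alpha$.
\end{proof}

Let $\Sec_k(X)$ be the closure of the union of the linear spans of $k$ points of $X$.

\begin{thm}\label{thm:flips}
We have a sequence of smooth projective varieties
\[
\PP^{d-1}=P_0\longleftarrow P_1=Y\dashrightarrow P_2\dashrightarrow\cdots\dashrightarrow P_l
\]
with the following properties.
\begin{enumerate}
\item For $i\geq2$, the map $P_{i-1}\dashrightarrow P_i$ is an isomorphism in codimension one. It consists of one standard flip for each $u\in W_i$, of type $(p,q)$ over a non-empty base $B_u$ of dimension $2k$.
\item If $u=(1,1,d-4k)$ with $1\leq k<d/4$, then $B_u=\Hilb^k(X)$, the type is $(k,d-3k)$, and the center is the proper transform of $\Sec_k(X)$.
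\item For $i\geq1$, we have $\alpha\equiv dH-(d-4)E$ and $\rho\equiv E-H$ on $P_i$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) follows from Proposition~\ref{prop:cross} and Lemma~\ref{lem:walls}.

(2) Let $Z$ be a general set of $k$ points. Take an element of $H^0(L|_Z)^\vee=\Ext^2(L|_Z,\cO_X)$ all of whose $k$ components are non-zero, and let $\varphi\in H^0(L)^\vee$ be its image. The corresponding extension of $L|_Z$ by $\cO_X[1]$ is isomorphic to $I_Z^\vee[1]$, and $F_\varphi$ is its pull-back by $L\to L|_Z$. Hence we have an exact sequence
\[
0\to L\otimes I_Z\to F_\varphi\to\DD(L\otimes I_Z)\to0
\]
in $\mathfrak A$. It does not split, since $F_\varphi$ is simple. So $F_\varphi$ is stable for $t$ slightly larger than $d-4k$. It is also stable for $d-4<t<d$, and thus for all $d-4k<t<d$. Therefore $F_\varphi$ avoids the earlier centers and lies in the center for $u$.

In particular, $M(u)\to\widehat X$ sends $L\otimes I_Z$ to $0$. By equivariance it is the projection $\Hilb^k(X)\times\widehat X\to\widehat X$. So the center is irreducible of dimension $3k-1$. The stable factors of $F_\varphi$ on the wall determine $Z$, so the objects $F_\varphi$ also form a family of dimension $3k-1$. This proves (2). For $k=1$, it says that $P_1$ is the blow-up of $P_0$ along $X$.

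(3) On $P_0$ we have $\alpha=dH$ and $\rho=-H$. The formulas on $P_1$ follow from \eqref{eq:transform} and \eqref{eq:degrees}, and they persist by (1).
\end{proof}

\section{The last chamber}\label{sect:last}

\subsection{Relation with sheaves on symmetric curves}

We set $r_0:=4$ if $d$ is odd, and $r_0:=2$ if $d$ is even. Then $w:=(r_0,0,0)$ is primitive and isotropic. Let $X'$ be the moduli space of stable sheaves $U$ with $v(U)=w$.

By Mukai \cite{Mu1}, these are semi-homogeneous bundles, and $\widehat X$ acts transitively on $X'$ by tensor product. The stabilizer $\Sigma$ has order $r_0^2$, and $U^\vee\otimes U\cong\bigoplus_{\eta\in\Sigma}\eta$. Moreover $U$ has no higher cohomology, and $h^0(U)=r_0d/4$.

Let $\mathbf U$ be a universal family on $X\times X'$, which may be twisted. We set
\[
\Phi(F):={\bf R}p_{X'*}(p_X^*F\otimes\mathbf U^\vee)[1].
\]
This equivalence replaces $t$ by a constant multiple of $1/t$. Together with the large volume limit, this gives the first part of the following.

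\begin{fct}\label{fct:FM}
\begin{enumerate}
\item Let $u=(r,c,0)$ with $c>0$. For $0<t\ll1$, $\Phi$ identifies the $\sigma_t$-stable objects of $\mathfrak A$ with vector $u$ with the twisted Gieseker stable, purely one-dimensional twisted sheaves on $X'$ of class $\Phi(u)$ \cite{MYY1}, \cite{MYY2}.
\item The first Chern class of $\Phi(u)$ defines an isometry $w^\perp/\mathbb Zw\cong\NS(X')$ \cite{Y1}, \cite{Y2}.
\end{enumerate}
\end{fct}

The Fitting support of $\Phi(F)$ thus defines a morphism $\pi:M_l\to\Div(X')$. The curves in its image have self-intersection number $2d$ and arithmetic genus $d+1$. On such a curve the Brauer class vanishes, and we shall regard twisted sheaves on it as ordinary sheaves.

Let $\tau$ be the involution $U\mapsto U^\vee\otimes L$ of $X'$. We have $\tau(U\otimes\xi)=\tau(U)\otimes\xi^{-1}$, so $\tau=-1$ for a suitable origin. There is a twisted line bundle $\Lambda$ on $X'$ with $\mathbf U^\vee\otimes L\cong(1\times\tau)^*\mathbf U\otimes\Lambda$. Then Grothendieck duality gives
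\begin{equation}\label{eq:dualFM}
\Phi(\DD F)\cong\tau^*\Phi(F)^\vee[1]\otimes\Lambda .
\end{equation}
In particular $\pi\circ\iota=\tau\circ\pi$, and $S:=\pi(N_l)$ consists of $\tau$-invariant curves.

\begin{lem}\label{lem:bpf}
$\pi$ maps $P_l$ into one linear system on $X'$, and $\pi^*\cO(1)=-\frac{r_0}4K_{P_l}$. In particular, $-K_{P_l}$ is base point free.
\end{lem}

\begin{proof}
The first claim holds because $P_l$ is rational. If $v(F)=(r,c,s)$, then $\Phi(F)$ has rank $-\chi(U,F)=-r_0s/4$. So the computation in the proof of Lemma~\ref{lem:sign}~(2) shows that $\pi^*\cO(1)\equiv r_0\alpha/4$. On $P_l$, numerical and linear equivalence agree.
\end{proof}

\begin{lem}\label{lem:reduced}
A general member of $S$ is reduced.
\end{lem}

\begin{proof}
If $4\nmid d$, then $v$ generates $w^\perp/\mathbb Zw$, and all members of $S$ are integral.

Assume that $4\mid d$. Then $u:=(1,1,0)$ is a generator. For $A\in M(u)$, the support $C_A$ of $\Phi(A)$ is an integral curve. Tensoring $A$ by elements of $\widehat X$ translates $C_A$, so we may assume $\tau(C_A)\neq C_A$. Then $\Hom(A,\DD A)=\Hom(\DD A,A)=0$.

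We claim that a non-split extension $F$ of $\DD A$ by $A$ is $\sigma_t$-stable for $t<1/(d+1)$. Otherwise $F$ has a stable proper subobject $G$ of phase at least $1/2$. Neither $A$ nor $\DD A$ has a non-zero subobject with $c=0$, and a proper subobject with $c=2$ has phase less than $1/2$. So $v(G)=(r,1,s)$. The phase of $A$ is less than $1/2$, so $G\to\DD A$ is non-zero. Comparing phases, we get $-t\leq rt-s\leq0$. If $s\neq0$, this implies $rs>d$, which is impossible. Hence $s=0$ and $r=-1$. Then $G\to\DD A$ is an isomorphism and the extension splits. This proves the claim.

Since $p=q=d/4$, Lemma~\ref{lem:eigen} gives a self-dual extension with $\varepsilon=-1$. It lies in $N_l$ by \eqref{eq:sign}. Its image under $\pi$ is the reduced curve $C_A+\tau(C_A)$.
\end{proof}

\subsection{The general fiber}

We use the following property of a connected reduced curve $C$ with planar singularities \cite[Thm.~2.3]{MRV}: line bundles are dense in the moduli space of simple torsion free sheaves of rank one. Thus the sheaves which are not invertible form a locus of dimension less than the arithmetic genus.

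\begin{lem}\label{lem:invertible}
For a general $F\in N_l$, the sheaf $\Phi(F)$ is a line bundle on its support.
\end{lem}

\begin{proof}
Let $C\in S$ be general, and $\nu:\widetilde C\to C$ the normalization. Let $g^\pm$ be the dimension of the $(\pm1)$-eigenspace of $\tau$ on $H^0(K_{\widetilde C})$.

Near $C$, the family of curves over $S$ has a simultaneous normalization. We pull back a non-zero $2$-form of $X'$ to it. Contraction with tangent vectors of $S$ gives a linear map $T_CS\to H^0(K_{\widetilde C})$. It is injective, since $C$ is reduced. The $2$-form is $\tau$-invariant, and so is the image. Therefore $\dim S\leq g^+$, and an irreducible component $\Gamma$ of $N_l\cap\pi^{-1}(C)$ satisfies
\begin{equation}\label{eq:Gamma}
\dim\Gamma\geq d+1-g^+ .
\end{equation}

We regard the points of $\Gamma$ as sheaves $G$ on $C$, and set $\widetilde G:=\nu^*G/(\text{torsion})$. By \eqref{eq:dualFM}, there is a map from $G\otimes\tau^*G$ to a fixed line bundle on $C$ which is an isomorphism on the smooth locus. So $\widetilde G\otimes\tau^*\widetilde G$ differs from a fixed line bundle by a divisor lying over the singular points, and it takes only countably many values. On a dense open subset $\Gamma'\subset\Gamma$, the map $G\mapsto\widetilde G$ is a morphism. Then $\widetilde G\otimes\tau^*\widetilde G$ is constant on $\Gamma'$, and the image of $\Gamma'$ has dimension at most $g^-$.

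The set $\Pic^0(C)\cdot\Gamma'$ consists of stable sheaves. It maps equivariantly onto a component of $\Pic(\widetilde C)$, with fibers of dimension at least $\dim\Gamma-g^-$. So its dimension is at least $\dim\Gamma+g^+$, which is at least $d+1$ by \eqref{eq:Gamma}. Hence it contains a line bundle, and so does $\Gamma$. Being a line bundle on the support is an open condition on $N_l$.
\end{proof}

The autoequivalences \eqref{eq:action} fix $\det U$ for $U\in X'$. Since $X$ is connected and $\det$ is finite on $X'$, they fix every $U$. So they preserve the dimensions of the fibers of $\Phi(F)$. It follows that $\pi(P_l)=S$, and that Lemma~\ref{lem:invertible} also holds for a general $F\in P_l$.

For $C\in S$, let $\operatorname{Prym}(C)$ be the identity component of the kernel of $1+\tau^*$ on $\Pic^0(C)$.

\begin{prop}\label{prop:fiber}
$S$ is a connected component of $\Div(X')^\tau$. For a general $C\in S$, each connected component of $P_l\cap\pi^{-1}(C)$ is isomorphic to an abelian subvariety of codimension two in $\operatorname{Prym}(C)$.
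\end{prop}

\begin{proof}
At a line bundle $G$ on $C$, the differential of $\pi$ is the surjection $\Ext^1(G,G)\to H^0(\cO_C(C))$ with kernel $H^1(\cO_C)$. Taking invariant parts, we see that $N_l\to\Div(X')^\tau$ is smooth at such a point. This gives the first claim.

Let $C$ be general, and $\Gamma_0$ a connected component of $P_l\cap\pi^{-1}(C)$. Let $\Gamma$ be the component of $N_l\cap\pi^{-1}(C)$ which contains it. Both are smooth, $\dim\Gamma=\dim\Gamma_0+2$, and $\Gamma_0$ contains a line bundle $G$. By \eqref{eq:dualFM},
\[
\iota(G'\otimes\eta)=\iota(G')\otimes\tau^*\eta^{-1}\qquad(G'\in\pi^{-1}(C),\ \eta\in\Pic^0(C)).
\]
Hence $\operatorname{Prym}(C)$ acts on $\Gamma$, and the orbit of $G$ is free and open. By the rigidity lemma, $a:\Gamma\to\widehat X$ is equivariant for a homomorphism $\operatorname{Prym}(C)\to\widehat X$. The identity component $\Pi$ of its kernel acts on $\Gamma_0$ with a free open orbit.

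A basis of the Lie algebra of $\Pi$ thus gives a non-zero section of $-K_{\Gamma_0}$. This bundle is trivial by Lemma~\ref{lem:bpf}, so the section has no zero. Therefore every orbit is open, and $\Gamma_0\cong\Pi$.
\end{proof}

\subsection{The dimension of the base}

\begin{lem}\label{lem:odd}
Let $f$ be the number of fixed points of $\tau$ at which a general $C\in S$ has odd multiplicity. Then $f=6$ if $d$ is odd, $f=4$ if $d\equiv2\bmod 4$, and $f=0$ if $d\equiv0\bmod4$.
\end{lem}

\begin{proof}
We have $C=\pi(F_\varphi)$ for a general $\varphi$. Applying $\Phi$ to the triangle $\cO_X[1]\to F_\varphi\to L$, we see that $C$ is defined by the determinant of the pairing
\[
\Theta_U:H^0(U^\vee\otimes L)\otimes H^0(U)\to H^0(L)\xrightarrow{\ \varphi\ }\mathbb C .
\]
Let $U_0$ be a fixed point of $\tau$. The form $U_0\otimes U_0\to L$ is unique up to a scalar, and it is symmetric or alternating. Near $U_0$, we choose a holomorphic family of perfect pairings $b_U:\tau(U)\otimes U\to L$. The transpose of $b_{\tau(U)}$ is $\lambda(U)b_U$, where $\lambda(U_0)=1$ in the symmetric case and $\lambda(U_0)=-1$ in the alternating case. In a local frame of the bundle with fibers $H^0(U)$, we get
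\[
\det\Theta_{\tau(U)}=\lambda(U)^{r_0d/4}\det\Theta_U .
\]
Hence the multiplicity at $U_0$ is odd exactly when $U_0$ is alternating and $r_0d/4$ is odd. The latter condition means $4\nmid d$.

It remains to count the alternating points. For a fixed point $U_0$, the bundle $\wedge^2U_0^\vee\otimes L$ is a direct summand of $\bigoplus_{\eta\in\Sigma}\eta$. So it is a sum of $\binom{r_0}2$ distinct line bundles, and $U_0\otimes\xi$ is an alternating fixed point if and only if $\xi^2$ is one of them. Thus there are $16\binom{r_0}2/r_0^2$ such points. This number is $6$ for $r_0=4$, and $4$ for $r_0=2$.
\end{proof}

\begin{thm}\label{thm:fibration}
The linear system $|-K_{P_l}|$ is base point free. A general fiber of the Stein factorization of the associated morphism is an abelian variety, and the dimensions are as follows.
\[
\begin{array}{c|ccc}
 & d\text{ odd} & d\equiv2\bmod4 & d\equiv0\bmod4\\ \hline
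\text{base} & (d-1)/2 & d/2 & d/2+1\\
\text{fiber} & (d-1)/2 & d/2-1 & d/2-2
\end{array}
\]
In particular, $-K_Y$ is not big.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:bpf} and Proposition~\ref{prop:fiber}, only $\dim S$ remains to be found. For a general $C\in S$, we lift $\tau$ to $\cO_{X'}(C)$ so that the equation of $C$ is invariant. Let $h^\pm$ be the dimensions of the eigenspaces in $H^0(\cO_{X'}(C))$, so that $h^++h^-=d$. A numerical class contains only finitely many $\tau$-invariant line bundles, so $\dim S=h^+-1$.

At a fixed point, the lift acts by $-1$ if and only if $C$ has odd multiplicity there. The holomorphic Lefschetz formula gives $h^+-h^-=(16-2f)/4$. Hence $\dim S=d/2+1-f/4$, and Lemma~\ref{lem:odd} gives the table.
\end{proof}

\section{Applications}\label{sect:appl}

\subsection{The cones of divisors}

For $0\leq t\leq d-4$, we set
\[
D_t:=(d-t)H-(d-4-t)E .
\]
By Theorem~\ref{thm:flips}~(3), this is the restriction of $\alpha+t\rho$. We have $D_{t_1}=4H$ and $D_0=-K_Y$.

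\begin{thm}\label{thm:cones}
$Y$ is a Mori dream space, and its small $\mathbb Q$-factorial modifications are $P_1,\dots,P_l$. The nef cone of $P_i$ is spanned by $D_{t_i}$ and $D_{t_{i+1}}$. The movable cone of $Y$ is spanned by $H$ and $-K_Y$, and the effective cone by $E$ and $-K_Y$.
\end{thm}

\begin{proof}
Each $P_i$ with $i\geq1$ has Picard number two, and $D_{t_i}$ and $D_{t_{i+1}}$ are nef on it by \eqref{eq:nef}. The first vanishes on the lines $\ell_u^-\subset P_i$, $u\in W_i$. For $i<l$, the second vanishes on the lines $\ell_u^+\subset P_i$, $u\in W_{i+1}$. For $i=l$, it is not big by Theorem~\ref{thm:fibration}. So they span the nef cone.

For $b\gg0$, the divisor $bD_{t_i}-K_{P_i}$ is ample on $P_i$. By the base point free theorem, $D_{t_i}$ is semi-ample on $P_i$. If $i\geq2$, it is also semi-ample on $P_{i-1}$, since the two pull-backs to the common blow-up agree by \eqref{eq:transform}. The divisor $D_0$ is semi-ample on $P_l$ by Lemma~\ref{lem:bpf}.

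The classes $E$ and $-K_Y$ are effective and not big, so they span the effective cone. An effective divisor of class $mH+nE$ with $n>0$ contains $E$. Hence the movable cone is the union of the nef cones above. These are the defining properties of a Mori dream space \cite[Def.~1.10]{HK}.
\end{proof}

Let $I$ be the homogeneous ideal of $X$, and $I_X$ its ideal sheaf. Since $X$ is smooth, the degree $m$ part of the symbolic power $I^{(n)}$ is $H^0(I_X^n(m))=H^0(Y,mH-nE)$. The Cox ring of a Mori dream space is finitely generated \cite[Prop.~2.9]{HK}. So we obtain the following.

\begin{cor}
The algebra $\bigoplus_{n\geq0}I^{(n)}$ is finitely generated. A non-zero form of degree $m$ in $I^{(n)}$ satisfies $m(d-4)\geq nd$, and equality is attained for $(m,n)=(d,d-4)$. Thus the Waldschmidt constant of $X\subset\PP^{d-1}$ is $d/(d-4)$.
\end{cor}

\begin{rem}
The assumption $\NS(X)=\mathbb ZL$ cannot simply be dropped. A Jacobian surface embedded in $\PP^8$ by three times its theta divisor is the singular locus of the Coble cubic \cite{Be}, and $3/2<9/5$.
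\end{rem}

\subsection{A vanishing theorem}

We shall compare cohomology groups across the flips, in the way that Thaddeus \cite{Th} did for curves.

\begin{thm}\label{thm:vanishing}
Let $n\geq1$. Assume that $d\geq9$ and $m\geq2n$, or that $d\geq13$ and $m\geq2n-1$. Then
\[
H^j(\PP^{d-1},I_X^n(m))=0\qquad\text{for all } j>0 .
\]
\end{thm}

\begin{proof}
If $(m,n)=(1,1)$, the claim follows from linear normality and $H^j(X,L)=0$. We exclude this case, so that $m/n\geq3/2$. The groups in question are $H^j(Y,D)$ with $D:=mH-nE$.

Our assumptions imply $m(d-4)>nd$. Hence $D-K_Y$ is a positive multiple of some $D_t$ with $0<t<d-4$. If $t_{h+1}\leq t\leq t_h$, it is nef and big on $P_h$. By the Kawamata--Viehweg theorem, $H^j(P_h,D)=0$ for $j>0$. It remains to show that the cohomology of $D$ is the same on $P_{i-1}$ and $P_i$ for $2\leq i\leq h$.

For $u\in W_i$, we set $b_u:=(D\cdot\ell_u^+)$. Since $(D_t\cdot\ell_u^+)=rt-s\leq0$, we have
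\[
b_u\leq(K_{P_{i-1}}\cdot\ell^+_u)=s\leq q-1 .
\]
We claim that $b_u\geq-1$. From $4H=\alpha+(d-4)\rho$ and $4E=\alpha+d\rho$, we get
\[
b_u=\frac r4\bigl(m(d-4-t_i)-n(d-t_i)\bigr).
\]
If $r=1$, then $k\geq2$ and
\[
b_u=m(k-1)-nk\geq(n-1)(k-2)-1\geq-1 .
\]
If $r\geq3$, then $t_i\leq d/9$. For $d\geq9$, this gives $t_i\leq d-8$, so $b_u\geq0$ when $m\geq2n$. For $d\geq14$, it gives $t_i\leq d-12$. The same bound holds for $d=13$, where $(r,s)$ is one of $(3,3)$, $(5,1)$, $(9,1)$, $(13,1)$. Then $b_u\geq0$ follows from $m/n\geq3/2$.

Since $p\geq2$, we have shown that $1-p\leq b_u\leq q-1$. On the common blow-up of $P_{i-1}$ and $P_i$, we set
\[
\widetilde D:=g_+^*D+\sum_{b_u>0}b_uE_u=g_-^*D+\sum_{b_u<0}(-b_u)E_u .
\]
In both expressions, each coefficient is smaller than the codimension of the corresponding center. Hence ${\bf R}g_{\pm*}\cO(\widetilde D)=\cO(D)$, and the cohomology groups agree.
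\end{proof}

\subsection{Examples}

\begin{ex}
Let $d=5$. There is one flip, with $(r,s)=(5,1)$ and $(p,q)=(2,3)$. It flips finitely many curves $\ell$ with $(H\cdot\ell)=1$ and $(E\cdot\ell)=6$. These are six-secant lines of the Horrocks--Mumford surface \cite{HM}. After the flip, the quintics containing $X$ define a fibration by abelian surfaces.
\end{ex}

\begin{ex}
Let $d=8$. There is no flip, and $-K_Y=4(2H-E)$. Theorem~\ref{thm:fibration} says that $Y$ itself is fibered by abelian surfaces over a fivefold. This agrees with a direct computation from the Segre class $(1+L)^{-8}$ of the normal bundle, which gives
\[
((2H-E)^5H^2)=16,\qquad((2H-E)^6H)=((2H-E)^7)=0 .
\]
\end{ex}

\section{Appendix}\label{sect:appendix}

\subsection{Proof of Proposition~\ref{prop:flop}}

We use elementary modifications of universal families, following Arcara--Bertram \cite{AB} and Maciocia--Meachan \cite{MM}.

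By Lemma~\ref{lem:walls}~(2), an object of $M_{i-1}$ which is not $\sigma_{t_i}$-stable is a non-split extension
\[
0\to A\to F\to B\to0,\qquad A\in M(u),\ B\in M(u^*),\ u\in W_i .
\]
Conversely, on the wall, $A$ is the only non-zero proper subobject of phase $1/2$ of such an extension. So $F$ is stable for $t$ slightly larger than $t_i$, and it determines $u$, $A$, $B$ and the class $[e]\in\PP(\Ext^1(B,A))$. The same holds for $M_i$ with $A$ and $B$ exchanged. The remaining points of both spaces are the $\sigma_{t_i}$-stable objects.

Consider a first order deformation of the extension whose middle term is a trivial deformation. Since $\Hom(A,B[j])=0$ for $j\leq0$, a trivialization of the middle term extends to the whole triangle. Hence $Z_u^+\to M_{i-1}$ is a closed immersion. By \eqref{eq:pairing}, its codimension is
\[
2d+2-(4k+4)-(p+q-1)=p+q-1 .
\]

We next consider the composition
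\[
\kappa:\Ext^1(F,F)\to\Ext^1(A,F)\to\Ext^1(A,B).
\]
The map $\Ext^2(B,F)\to\Ext^2(F,F)$ is dual to the isomorphism $\Hom(F,F)\to\Hom(F,B)$, so the first arrow is surjective. The image of the second is the kernel of $\Ext^1(A,B)\to\Ext^2(A,A)$, which is the hyperplane $e^\perp$. Since $\kappa$ vanishes on the tangent space of $Z_u^+$, it identifies the normal space with $e^\perp$.

Let $g_+:\widetilde M\to M_{i-1}$ be the blow-up along $\bigcup_uZ_u^+$. Locally on $M_{i-1}$, we take a universal family $\mathcal F$. Its restriction to the exceptional divisor maps to the family $\mathcal B$ of the quotients $B$. We set
\[
\mathcal F':=\operatorname{Cone}(g_+^*\mathcal F\to\mathcal B)[-1].
\]
Take a point of the exceptional divisor, represented by a normal vector $\zeta$ at $F$. Restricting to a transversal arc, we see that the fiber of $\mathcal F'$ is the extension of $A$ by $B$ with class $\kappa(\zeta)$, up to a non-zero scalar. Hence $\mathcal F'$ defines a morphism $g_-:\widetilde M\to M_i$.

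The pair $(g_+,g_-)$ is injective, and it maps the exceptional divisor over $Z_u^+$ onto the incidence variety. Therefore $\widetilde M$ is the normalization of the graph of $M_{i-1}\dashrightarrow M_i$. By symmetry, so is the blow-up of $M_i$ along $\bigcup_uZ_u^-$. \qed

\end{document}
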